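\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bJ}{\mathbf{J}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\lmax}{\lambda_{\max}}
\newcommand{\lmin}{\lambda_{\min}}
\newcommand{\as}{\quad\text{a.s.}}

\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}

\begin{document}

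\title[Extreme eigenvalues of sample correlation matrices]
{A short proof of the almost sure limits of the extreme eigenvalues
of sample correlation matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of Heiny and Mikosch states that the largest and smallest
eigenvalues of the sample correlation matrix of a $p\times n$ iid array tend
almost surely to $(1\pm\sqrt\gamma)^2$ when $p/n\to\gamma\in(0,1]$. The
entries are assumed either to be centered with finite fourth moment, or to be
symmetric and to satisfy a condition $(C_q)$ on self-normalized moments. We
give a short proof of the whole theorem which involves no combinatorics.

We first show that $(C_q)$ forces all moments of the entries to be finite, so
that the second case is contained in the first. We then prove the first case
without appealing to the Bai--Yin theorem, which we obtain along the way. Both
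edges of the spectrum follow from one inequality for the change of a smoothed
largest eigenvalue under a rank-one update.
\end{abstract}

\keywords{Sample correlation matrix, sample covariance matrix, largest
eigenvalue, smallest eigenvalue, self-normalization, barrier method.}
\subjclass[2020]{Primary 60B20; Secondary 60F15, 60G42}

\maketitle

\section{Introduction and notation}\label{sec:intro}

Principal component analysis is often applied to standardized data. To decide
whether a large or a small eigenvalue of the resulting correlation matrix
carries information, one has to know where the spectrum ends when the data are
pure noise. We study this question when the dimension is proportional to the
sample size.

Let $(X_{it})_{i,t\ge1}$ be an iid field of real random variables with a
non-degenerate generic element $X$, and let $\bX=(X_{it})_{i\le p,\,t\le n}$ be
the data matrix. The dimension $p=p_n$ satisfies
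\begin{equation}\label{G}
p/n\to\gamma\in(0,1]\,,\qquad n\to\infty\,.\tag{$G_\gamma$}
\end{equation}
Put
\[
D_i=D_i^{(n)}=\sum_{t=1}^nX_{it}^2\,,\qquad
Y_{it}=\frac{X_{it}}{\sqrt{D_i}}\,,\qquad \bY=(Y_{it})_{i\le p,\,t\le n}\,,
\]
with $Y_{it}=0$ if $D_i=0$. We write $\lambda_{(1)}\ge\dots\ge\lambda_{(p)}$
for the eigenvalues of the \emph{sample covariance matrix} $\bX\bX'$, and
$\mu_{(1)}\ge\dots\ge\mu_{(p)}$ for those of the \emph{sample correlation
matrix} $\bR=\bY\bY'$. The Euclidean, spectral and Frobenius norms are denoted
by $|\cdot|$, $\|\cdot\|$ and $\|\cdot\|_F$, and
$\|\xi\|_{L^r}=(\E[|\xi|^r])^{1/r}$. The letter $c$ stands for positive
constants that do not depend on $n$.

\subsection{The case $\E[X^4]<\infty$}
Suppose that $\E[X]=0$ and $\E[X^2]=1$. The Mar\v cenko--Pastur theorem
(\cite{MP}; see \cite[Theorem~3.6]{BSbook}) says that under \eqref{G}, with
probability one, the empirical distribution of the numbers $\lambda_{(i)}/n$
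converges weakly to a non-random law whose support is
$[(1-\sqrt\gamma)^2,(1+\sqrt\gamma)^2]$. In particular,
\begin{equation}\label{eq:inner}
\liminf_{n\to\infty}\frac{\lambda_{(1)}}n\ge(1+\sqrt\gamma)^2
\quad\text{and}\quad
\limsup_{n\to\infty}\frac{\lambda_{(p)}}n\le(1-\sqrt\gamma)^2\as
\end{equation}
The difficulty lies in the opposite inequalities, about which weak convergence
says nothing. For $\E[X^4]<\infty$ they were proved by Yin, Bai and Krishnaiah
\cite{YBK} and by Bai and Yin \cite{BY}, through the enumeration of graphs; the
result is known as the Bai--Yin theorem. It can also be obtained from fine
estimates of the resolvent near the real axis \cite{BS98}. The corresponding
limits for sample correlation matrices were deduced from it by Jiang
\cite{Jiang} and by Xiao and Zhou \cite{XZ}.

The approach closest to ours is the barrier method of Batson, Spielman and
Srivastava \cite{BSS}. One adds the columns of $\bX$ one at a time and moves a
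real number, the barrier, so that it stays outside the spectrum. Srivastava and
Vershynin \cite{SV} introduced this method into covariance estimation; see
also Yaskov \cite{Yaskov}. Chafa\"{\i} and Tikhomirov \cite{CT} refined it to
reach the exact edges, for a class of columns much wider than ours. They give
separate arguments for the two edges, use additional ``regularity shifts'' to
keep the barrier far enough from the spectrum, and obtain convergence in
probability.

\subsection{The case $\E[X^4]=\infty$}
Here the comparison of $\bR$ with $n^{-1}\bX\bX'$ breaks down. With this case
in mind, Heiny and Mikosch \cite{HM} introduced a condition $(C_q)$ on the
mixed moments of the $Y_{it}$. For symmetric $X$ they used it, together with
their Path-Shortening Algorithm, to bound $\E[\tr\bR^k]$ for
$k/\log n\to\infty$. They did not give a distribution with infinite fourth
moment that satisfies $(C_q)$, but the condition is still described as allowing
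one; see \cite[Section~1]{LLLXZ}. We shall see that there is none.

Heavy-tailed entries have recently been treated by other methods
\cite{LPZZ,LLLXZ}. For example, if $X$ is centered, $\gamma<1$ and
$x^3\,\P(|X|>x)\to0$, then $\mu_{(1)}$ and $\mu_{(p)}$ converge in probability
to the edges \cite{LLLXZ}. We neither use nor reprove these results.

\subsection{About this paper}
We prove the main theorem of \cite{HM} under both of its hypotheses.
Section~\ref{sec:ass} shows that $(C_q)$ implies $\E[X^4]<\infty$. The theorem
is stated in Section~\ref{sec:main}. Section~\ref{sec:tech} contains the
rank-one inequality (Lemma~\ref{lem:update}) and a truncation step, and
Section~\ref{sec:proof} completes the proof. A standard bound for quadratic
forms is derived in the Appendix. Apart from elementary linear algebra and
probability, we quote only \eqref{eq:inner}, which plays the same role as the
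Mar\v cenko--Pastur law does in \cite{HM}, and Burkholder's inequality.

\section{Assumptions}\label{sec:ass}

Write $Y_t=Y_{1t}$. The condition of \cite[Section~2.2]{HM} is the following.

\medskip\noindent\textbf{Condition $(C_q)$.}
\emph{There are numbers $q=q_n\to\infty$ and integers $k=k_n$ with
$k/\log n\to\infty$ and $k^3q/n\to0$ such that
\begin{equation}\label{Cq}
\E\big[Y_1^{2m_1}\cdots Y_r^{2m_r}\big]\le\frac qn\,
\E\big[Y_1^{2m_1}\cdots Y_{r-1}^{2m_{r-1}}Y_r^{2m_r-2}\big]\tag{$C_q$}
\end{equation}
whenever $m_1,\dots,m_r$ are positive integers with $r<m_1+\dots+m_r\le k$.}
\medskip

Already for $r=1$, this makes it very unlikely that one entry dominates its
row. That is a strong restriction on the tail of $X$.

\begin{proposition}\label{prop:moments}
If \eqref{Cq} holds, then $\E[X^{2m}]<\infty$ for every integer $m\ge1$.
\end{proposition}

\begin{proof}
Applying \eqref{Cq} with $r=1$ and $m_1=k,k-1,\dots,2$ gives
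$\E[Y_1^{2k}]\le(q/n)^{k-1}$. Since $q/n\to0$, Markov's inequality yields, for
large $n$,
\[
\varepsilon_n:=\P(Y_1^2>1/2)\le2^k(q/n)^{k-1}\le e^{-k}\,.
\]
As $k/\log n\to\infty$, the sequence $(\varepsilon_n)$ decays faster than any
power of $n$. Fix $N\ge2$ such that $4n^2\varepsilon_n\le1$ for all $n\ge N$.
Then fix $M>0$ so large that
\begin{equation}\label{eq:median}
\P\big(D_1^{(n)}\le Mn^2\big)\ge1/2
\end{equation}
holds for $n=N$.

Suppose that \eqref{eq:median} holds for some $n\ge N$. By independence,
\begin{equation}\label{eq:tail}
\P(X^2>Mn^2)\le2\,\P\big(X_{11}^2>Mn^2\ge X_{12}^2+\dots+X_{1n}^2\big)
\le2\varepsilon_n\,.
\end{equation}
A sum of $n^2$ terms can exceed $Mn^4$ only if one of them exceeds $Mn^2$.
Hence $\P(D_1^{(n^2)}>Mn^4)\le2n^2\varepsilon_n\le1/2$, which is
\eqref{eq:median} with $n^2$ in place of $n$. By induction, \eqref{eq:tail}
holds for every $n_j=N^{2^j}$, $j\ge0$. Splitting the range of $X^2$ at the
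points $Mn_j^2$, we obtain
\[
\E[X^{2m}]\le(MN^2)^m+2\sum_{j\ge0}(Mn_j^4)^m\,\varepsilon_{n_j}<\infty\,.
\qedhere
\]
\end{proof}

\section{Main result}\label{sec:main}

The following is Theorem~3.3 of \cite{HM}. We prove it in
Section~\ref{sec:proof}.

\begin{theorem}[Limits of the extreme eigenvalues]\label{thm:main}
Let \eqref{G} hold, and suppose that one of the following is true:
\begin{itemize}
\item[(1)] $\E[X]=0$ and $\E[X^4]<\infty$;
\item[(2)] $X$ is symmetric and \eqref{Cq} holds.
\end{itemize}
Then
\begin{equation}\label{eq:main}
\mu_{(1)}\to(1+\sqrt\gamma)^2\quad\text{and}\quad
\mu_{(p)}\to(1-\sqrt\gamma)^2\as
\end{equation}
\end{theorem}

\begin{remark}
In \cite{HM}, case (1) is quoted from \cite{Jiang,XZ}, and thus rests on the
Bai--Yin theorem, while case (2) takes up Sections~4 and~5 of that paper. If
one grants the same quotation, Proposition~\ref{prop:moments} is already a
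complete proof of Theorem~\ref{thm:main}. The next two sections replace the
quotation, and the graph counting behind it, by a direct argument.
\end{remark}

\section{Technical results}\label{sec:tech}

\subsection{A smoothed largest eigenvalue}
This subsection is deterministic. Fix $\phi>0$ and $\theta\ge1$. Given a real
symmetric $p\times p$ matrix $\bA$, call $u\in\R$ \emph{admissible} for $\bA$
if $u>\lmax(\bA)$ and $\tr(u\bI-\bA)^{-1}<\phi$. Define
\begin{equation}\label{eq:Phi}
\Phi(\bA)=\min_{u\text{ admissible}}
\Big\{u+\frac{\theta}{\phi-\tr(u\bI-\bA)^{-1}}\Big\}\,.
\end{equation}
On $(\lmax(\bA),\infty)$ the trace is a convex function of $u$ that decreases
from $\infty$ to $0$. So the admissible numbers form an open half-line. The
function in braces has a positive second derivative on this half-line and tends
to infinity at both ends. It therefore has a unique minimizer, which depends
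continuously on $\bA$ by the implicit function theorem. We have
\begin{equation}\label{eq:ends}
\lmax(\bA)\le\Phi(\bA)\qquad\text{and}\qquad
\Phi(\mathbf 0)\le\frac{(\sqrt p+\sqrt\theta)^2}{\phi}\,,
\end{equation}
the second bound by taking $u=\sqrt p\,(\sqrt p+\sqrt\theta)/\phi$.

The constraint on the trace, and the use of the Sherman--Morrison formula
below, come from \cite{BSS}. The idea of replacing a moving barrier by a
regularized largest eigenvalue is due to Allen-Zhu, Liao and Orecchia
\cite{ALO}, whose regularizer corresponds to a penalty linear in the trace.
What we add is the penalty in \eqref{eq:Phi}. Its pole keeps the trace below
$\phi$, which will give the sharp constants. At the same time, the first-order
condition bounds the Frobenius norm of the resolvent, which will give
concentration. This second property takes the place of the regularity shifts
in \cite{CT}.

\begin{lemma}[Rank-one inequality]\label{lem:update}
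There are positive semidefinite matrices $\bW$ and $\bB$, depending
continuously on $\bA$, with
\begin{equation}\label{eq:WB}
\tr\bW=1\,,\qquad\tr\bB\le\phi\,,\qquad\|\bB\|_F\le2\phi/\sqrt\theta\,,
\end{equation}
such that for all $\sigma\in\{-1,1\}$ and $x\in\R^p$ with $\sigma x'\bB x<1$,
\begin{equation}\label{eq:update}
\Phi(\bA+\sigma xx')\le\Phi(\bA)+\frac{\sigma\,x'\bW x}{1-\sigma\,x'\bB x}\,.
\end{equation}
\end{lemma}

\begin{proof}
Let $u$ be the minimizer in \eqref{eq:Phi}, and set
\[
\bG=(u\bI-\bA)^{-1}\,,\qquad d=\phi-\tr\bG\in(0,\phi)\,,\qquad
\bW=\frac{\theta}{d^2}\,\bG^2\,,\qquad\bB=\bG+\frac1d\,\bG^2\,.
\]
The derivative of the function in \eqref{eq:Phi} vanishes at $u$, which means
that $\tr\bG^2=d^2/\theta$. Hence $\tr\bW=1$ and
$\tr\bB=\phi-d+d/\theta\le\phi$. Moreover,
\[
\|\bB\|_F\le\|\bG\|_F+\frac{\tr\bG^2}d=\frac d{\sqrt\theta}+\frac d\theta
\le\frac{2\phi}{\sqrt\theta}\,.
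\]

To prove \eqref{eq:update}, we use the same $u$ for $\bA+\sigma xx'$. Put
$a=x'\bG x$ and $b=x'\bB x$, so that $x'\bG^2x=d(b-a)$. Since $0\le a\le b$ and
$\sigma b<1$, we have $\sigma a<1$. Therefore
\[
u\bI-\bA-\sigma xx'
=\bG^{-1/2}\big(\bI-\sigma\bG^{1/2}xx'\bG^{1/2}\big)\bG^{-1/2}
\]
is positive definite. By the Sherman--Morrison formula its inverse is
$\bG+\sigma\bG xx'\bG/(1-\sigma a)$, and so
\[
\tilde d:=\phi-\tr(u\bI-\bA-\sigma xx')^{-1}
=d-\frac{\sigma d(b-a)}{1-\sigma a}=d\,\frac{1-\sigma b}{1-\sigma a}>0\,.
\]
Thus $u$ is admissible for $\bA+\sigma xx'$, and
\[
\Phi(\bA+\sigma xx')-\Phi(\bA)\le\frac\theta{\tilde d}-\frac\theta d
=\frac\theta d\cdot\frac{\sigma(b-a)}{1-\sigma b}
=\frac{\sigma\,x'\bW x}{1-\sigma b}\,.\qedhere
\]
\end{proof}

\subsection{Truncation}
Assume \eqref{G}, $\E[X]=0$, $\E[X^2]=1$ and $\E[X^4]<\infty$. Let $m_n$ and
$v_n$ be the mean and the standard deviation of $X\1_{\{|X|\le n^{1/5}\}}$.
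Then $v_n\to1$. We take $n$ so large that $v_n\ge2/3$ and $p\le2n$, and define
the $p\times n$ matrix $\bZ$ by
\begin{equation}\label{eq:Z}
Z_{it}=v_n^{-1}\big(X_{it}\1_{\{|X_{it}|\le n^{1/5}\}}-m_n\big)\,.
\end{equation}
Its entries are independent, have mean $0$ and variance $1$, and satisfy
$|Z_{it}|\le3n^{1/5}$.

\begin{lemma}\label{lem:trunc}
Under these assumptions, $n^{-1/2}\|\bX-v_n\bZ\|\to0$ a.s.
\end{lemma}

\begin{proof}
We have $\bX-v_n\bZ=\bL+m_n\bJ$, where
$L_{it}=X_{it}\1_{\{|X_{it}|>n^{1/5}\}}$ and $\bJ$ is the $p\times n$ matrix of
ones. Since $X$ is centered with finite fourth moment,
\begin{equation}\label{eq:L1}
|m_n|\le\E[|L_{11}|]\le c\,n^{-3/5}\,.
\end{equation}
Hence $\|m_n\bJ\|=|m_n|\sqrt{pn}=O(n^{2/5})$, and it remains to treat $\bL$.

Fix $\delta>0$. Because $\E[X^4]<\infty$,
\[
\sum_{i,t\ge1}\P\big(2X_{it}^2>\delta^2\max(i,t)\big)
=\sum_{j\ge1}(2j-1)\,\P(2X^2>\delta^2j)<\infty\,.
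\]
By the Borel--Cantelli lemma only finitely many of these events occur. So,
almost surely, for all large $n$,
\begin{equation}\label{eq:max}
\max_{i\le p,\,t\le n}|X_{it}|\le\delta\sqrt n\,.
\end{equation}
Put $U_{it}=\min\{1,|L_{it}|/(\delta\sqrt n)\}$ and $h=n^{1/10}$. Convexity and
\eqref{eq:L1} give $\E[h^{U_{it}}]\le1+h\,\E[U_{it}]\le1+c/n$, where $c$
depends on $\delta$. Any row or column sum $S$ of $(U_{it})$ has at most $2n$
independent terms, so
\[
\P(S>30)\le h^{-30}(1+c/n)^{2n}=O(n^{-3})\,.
\]
There are at most $3n$ such sums. By Borel--Cantelli again, almost surely none
of them exceeds $30$ once $n$ is large. In view of \eqref{eq:max}, all row and
column sums of $(|L_{it}|)$ are then at most $30\delta\sqrt n$. The spectral
norm of a matrix is at most the largest of its absolute row and column sums.
Thus $\limsup_n n^{-1/2}\|\bL\|\le30\delta$ a.s., and we let $\delta\to0$
along a sequence.
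\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

We first deduce the theorem from the next proposition, and then prove the
proposition.

\begin{proposition}\label{prop:edges}
Assume \eqref{G}. For each $n$, let $\bZ$ be a $p\times n$ matrix of
independent entries with mean $0$, variance $1$ and $|Z_{it}|\le3n^{1/5}$.
Then, almost surely,
\begin{gather}
\limsup_{n\to\infty}\frac{\lmax(\bZ\bZ')}n\le(1+\sqrt\gamma)^2\,,\qquad
\liminf_{n\to\infty}\frac{\lmin(\bZ\bZ')}n\ge(1-\sqrt\gamma)^2\,,
\label{eq:outer}\\
\max_{i\le p}\Big|\frac1n\sum_{t=1}^nZ_{it}^2-1\Big|\to0\,.\label{eq:rows}
\end{gather}
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
In case (2), $\E[X^4]<\infty$ by Proposition~\ref{prop:moments} and $\E[X]=0$
by symmetry. So we may assume (1). Since $\bR$ is invariant under scaling, we
may also assume $\E[X^2]=1$.

Let $\bZ$ be given by \eqref{eq:Z}. By Lemma~\ref{lem:trunc}, almost surely
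$|\bX'w|=v_n|\bZ'w|+o(\sqrt n)$ uniformly over unit vectors $w\in\R^p$.
Maximizing over $w$, minimizing over $w$, and taking for $w$ the coordinate
vectors, we see that \eqref{eq:outer} and \eqref{eq:rows} also hold with $\bX$
in place of $\bZ$. Together with \eqref{eq:inner}, this gives
\begin{equation}\label{eq:BY}
\frac{\lambda_{(1)}}n\to(1+\sqrt\gamma)^2\,,\qquad
\frac{\lambda_{(p)}}n\to(1-\sqrt\gamma)^2\,,\qquad
\max_{i\le p}\Big|\frac{D_i}n-1\Big|\to0\as
\end{equation}
We pass to $\bR$ by comparison, as in \cite{Jiang}. For large $n$ all $D_i$ are
positive, and $\mu_{(1)}$ and $\mu_{(p)}$ are the maximum and the minimum of
$|\bX'w|^2/\sum_iD_iw_i^2$ over $w\ne0$. Therefore
\[
\frac{\lambda_{(j)}}{\max_iD_i}\le\mu_{(j)}\le\frac{\lambda_{(j)}}{\min_iD_i}\,,
\qquad j\in\{1,p\}\,,
\]
and \eqref{eq:main} follows from \eqref{eq:BY}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:edges}]
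The two bounds in \eqref{eq:outer} are the cases $\sigma=1$ and $\sigma=-1$ of
\begin{equation}\label{eq:goal}
\limsup_{n\to\infty}n^{-1}\lmax(\sigma\bZ\bZ')
\le\sigma(1+\sigma\sqrt\gamma)^2\as
\end{equation}
If $\sigma=-1$ and $\gamma=1$, this holds because $\bZ\bZ'$ is positive
semidefinite. In all other cases we define $\Phi$ with
\[
\phi=\frac{\sqrt\gamma}{1+\sigma\sqrt\gamma}\,,\qquad\theta=n^{9/10}\,,
\]
and note that $1-\sigma\phi=(1+\sigma\sqrt\gamma)^{-1}>0$.

Let $z_1,\dots,z_n$ be the columns of $\bZ$. Put $\bA_0=\mathbf 0$ and
$\bA_t=\bA_{t-1}+\sigma z_tz_t'$, so that $\bA_n=\sigma\bZ\bZ'$. Let $\bW_t$
and $\bB_t$ be the matrices that Lemma~\ref{lem:update} assigns to $\bA_{t-1}$.
They are functions of $z_1,\dots,z_{t-1}$, and $\|\bW_t\|_F\le\tr\bW_t=1$.
Consider
\[
\xi_t=z_t'\bB_tz_t-\tr\bB_t\,,\qquad
\eta=\frac1n\sum_{t=1}^n(z_t'\bW_tz_t-1)\,,\qquad
\zeta_i=\frac1n\sum_{t=1}^nZ_{it}^2-1\,.
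\]
We apply Lemma~\ref{lem:quad} to $z_t$, conditionally on $z_1,\dots,z_{t-1}$,
with $K=3n^{1/5}$ and $r=60$. By \eqref{eq:WB},
\[
\|\xi_t\|_{L^{60}}\le c\,n^{2/5}\theta^{-1/2}=c\,n^{-1/20}
\qquad\text{and}\qquad\|z_t'\bW_tz_t-1\|_{L^{60}}\le c\,n^{2/5}\,.
\]
The variables $z_t'\bW_tz_t-1$ are martingale differences, so \eqref{eq:burk}
gives $\|\eta\|_{L^{60}}\le c\,n^{-1/10}$. In the same way,
$\|\zeta_i\|_{L^{60}}\le c\,n^{-1/10}$. By Markov's inequality and a union
bound over these $n+1+p$ variables, for every $\varepsilon>0$,
\[
\P\Big(\max_{t\le n,\,i\le p}\{|\xi_t|,|\eta|,|\zeta_i|\}>\varepsilon\Big)
=O(n\cdot n^{-3})\,.
\]
By Borel--Cantelli the maximum tends to $0$ a.s. In particular, \eqref{eq:rows}
holds.

Now fix $\psi>\phi$ with $\sigma\psi<1$. Since $\tr\bB_t\le\phi$, almost surely
for all large $n$ we have $0\le z_t'\bB_tz_t\le\psi$ for every $t\le n$. For
either sign $\sigma$, the function $b\mapsto\sigma/(1-\sigma b)$ has a positive
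denominator and is increasing on $[0,\psi]$. As $z_t'\bW_tz_t\ge0$, inequality
\eqref{eq:update} gives
\[
\Phi(\bA_t)-\Phi(\bA_{t-1})\le\frac{\sigma}{1-\sigma\psi}\,z_t'\bW_tz_t\,,
\qquad t=1,\dots,n\,.
\]
Summing over $t$ and using \eqref{eq:ends}, we find
\[
\frac{\lmax(\sigma\bZ\bZ')}n
\le\frac{(\sqrt p+\sqrt\theta)^2}{n\phi}+\frac{\sigma(1+\eta)}{1-\sigma\psi}
\;\longrightarrow\;\frac\gamma\phi+\frac\sigma{1-\sigma\psi}\as
\]
As $\psi\downarrow\phi$ along a sequence, the limit tends to
$(\sqrt\gamma+\sigma)(1+\sigma\sqrt\gamma)=\sigma(1+\sigma\sqrt\gamma)^2$.
This proves \eqref{eq:goal}.
\end{proof}

\begin{remark}
The fourth moment was needed only for \eqref{eq:L1} and \eqref{eq:max}. If $X$
is centered and merely satisfies $x^4\,\P(|X|>x)\to0$, then \eqref{eq:L1} still
holds, by integration of the tail, and \eqref{eq:max} holds with probability
tending to one, by a union bound. Lemma~\ref{lem:trunc}, and with it
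\eqref{eq:main}, then holds with convergence in probability. This covers the
example with infinite fourth moment in \cite[Section~3.2]{HM}.
\end{remark}

\appendix
\section{}

We record the two moment bounds used in Section~\ref{sec:proof}. Let $r\ge2$,
and let $c_r$ denote constants depending only on $r$. For martingale
differences $\Delta_1,\dots,\Delta_m$, Burkholder's inequality \cite{Burk}
states that
$\|\sum_j\Delta_j\|_{L^r}\le c_r\|(\sum_j\Delta_j^2)^{1/2}\|_{L^r}$. By the
triangle inequality in $L^{r/2}$ it implies
\begin{equation}\label{eq:burk}
\Big\|\sum_{j=1}^m\Delta_j\Big\|_{L^r}^2
\le c_r\sum_{j=1}^m\|\Delta_j\|_{L^r}^2\,.
\end{equation}
The following lemma is a special case of an inequality of Whittle
\cite{Whittle}.

\begin{lemma}\label{lem:quad}
Let $x=(x_1,\dots,x_p)'$ have independent components with mean $0$, variance
$1$ and $|x_j|\le K$. For every non-random real symmetric matrix $\bB$,
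\[
\|x'\bB x-\tr\bB\|_{L^r}\le c_rK^2\|\bB\|_F\,.
\]
\end{lemma}

\begin{proof}
The variable $x'\bB x-\tr\bB$ is the sum of the martingale differences
\[
\Delta_j=B_{jj}(x_j^2-1)+2x_j\sum_{i<j}B_{ij}x_i\,,\qquad j=1,\dots,p\,.
\]
Since $K\ge1$, we have $|x_j^2-1|\le K^2$. Applying \eqref{eq:burk} to the
inner sum gives $\|\Delta_j\|_{L^r}^2\le c_rK^4\sum_{i\le j}B_{ij}^2$. A second
application, to $\sum_j\Delta_j$, proves the claim.
\end{proof}

\end{document}
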